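\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sb}{\mathbb{S}_{\beta}}
\newcommand{\point}[1]{\medskip\noindent\underline{#1:} }

\begin{document}

\title{Complex-time Determinantal and Pfaffian Bounds\\
from the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aza, Bru and de Siqueira Pedra \cite{ABP} proved that one-particle dynamical
localization implies the decay of determinantal and Pfaffian correlations of
quasi-free fermions, in every dimension and at complex times. We give a
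simpler proof, with the same constants. If $C_N$ is the supremum of the moduli
of the time-ordered $2N$-point functions, one application of the
Cauchy--Schwarz inequality gives $C_N^2\le C_{N-1}C_N$, and hence $C_N\le 1$.
This treats determinants and Pfaffians together. It requires no complex
analysis, no non-commutative H\"older inequality and no finite-dimensional
approximation.
\end{abstract}

\section{Introduction}

Many-point correlations of quasi-free fermions are determinants or Pfaffians of
the two-point function. In the theory of localization, one wants them to
inherit its decay, with constants independent of the number of points. Sims
and Warzel \cite{SW} achieved this in dimension one, for real times. Aza, Bru
and de Siqueira Pedra \cite{ABP} then treated all dimensions and
\emph{complex} times, measuring the decay of determinants by the Hausdorff
distance, as in \cite{AW}.

The difficulty in \cite{ABP} is to show that every minor of the time-ordered
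correlation matrix has modulus at most $1$. Generalized Gram estimates
\cite{PS,dRS} give $4^N$ for a minor of size $N$, which is not enough for this
purpose. The constant $1$ has been reached in two ways. (a) Bru and de
Siqueira Pedra \cite{BP} use the H\"older inequality for non-commutative
$L^p$-spaces \cite{AM}, which in finite dimension becomes the one for Schatten
norms. (b) The proof in \cite{ABP} extends the Hadamard three-line theorem to
tubes over simplices, and uses the KMS condition at the vertices.

We replace both tools by an induction. Regard the $2N$ imaginary times as
points on a circle of length $\beta$. Some diameter passes through one of
these points and splits the others into groups of $N-1$ and $N$. The
Cauchy--Schwarz inequality removes the field on the diameter and joins each
group to its own mirror image. The result is a correlation with $2N-2$ points
and another with $2N$ points, which gives the recursion of the abstract. See
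Lemma \ref{key}. From it we deduce Theorem \ref{main}, Corollary \ref{decay}
and Theorem \ref{pfaffian}, which are the results of \cite{ABP} bearing the
same numbers.

The inequality of Lemma \ref{key} is a case of the known multiple-time bounds
for KMS states; see \cite{AM}, and \cite{BF} for an inductive proof based on
analyticity and convexity. The idea of comparing a configuration with its
reflections comes from the chessboard estimates of Fr\"ohlich and Lieb
\cite{FL} and of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}, which also
yield H\"older inequalities for traces; see \cite[Appendix A]{CNS}. There, one
reflects repeatedly along a regular grid. Our contribution is the choice of a
balanced cut \emph{through a field}, for which one reflection suffices at
arbitrary times. We are not aware of an earlier use of this choice.

\section{Determinantal Correlations}

\subsection{Setting and Main Results}

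\point{(i)} Fix $d\in\mathbb N$, a finite spin set $\mathrm S$ and an
arbitrary $\beta>0$. Let $\hh\doteq\ell^2(\mathbb Z^d;\mathbb C^{\mathrm S})$,
with canonical basis $\{\mathfrak e_{x,\sigma}\}$ and scalar product linear in
the second argument. For $\epsilon\in(0,1]$, the Hausdorff distance of two
finite nonempty subsets of $\mathbb Z^d$ is
\[
\mathfrak d_\epsilon(\mathcal X_1,\mathcal X_2)\doteq\max\Big\{
\max_{x\in\mathcal X_1}\min_{y\in\mathcal X_2}|x-y|^\epsilon,\
\max_{x\in\mathcal X_2}\min_{y\in\mathcal X_1}|x-y|^\epsilon\Big\}.
\]

\point{(ii)} Let $\{H_\omega\}_{\omega\in\Omega}$ be a measurable family of
bounded self-adjoint operators on $\hh$, indexed by a probability space with
expectation $\mathbb E$. Put
\[
K_\omega(z)\doteq\frac{\e^{izH_\omega}}{1+\e^{\beta H_\omega}}
\quad(z\in\mathbb C),\qquad \Sb\doteq\mathbb R-i[0,\beta].
\]
We have $\|K_\omega(z)\|\le1$ on $\Sb$, because
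$\e^{u\lambda}\le1+\e^{\beta\lambda}$ for $u\in[0,\beta]$ and
$\lambda\in\mathbb R$. Given a Borel set $I\subset\mathbb R$, let
$P_\omega\doteq\chi_I(H_\omega)$ be its spectral projection and
\[
Q_\omega(x,y)\doteq\sup_{z\in\Sb}\max_{\sigma,\sigma'\in\mathrm S}
\big|\langle\mathfrak e_{x,\sigma},K_\omega(z)P_\omega
\mathfrak e_{y,\sigma'}\rangle\big|.
\]
This kernel is symmetric, since $K_\omega(z)^*=K_\omega(-\bar z)$. The
localization hypothesis of \cite{ABP}, at the given $\beta$, reads as follows.

\begin{condition}\label{loc}
For some Borel set $I$, some $\epsilon\in(0,1]$ and some $D,\mu>0$,
\begin{equation}\label{eq:loc}
\sum_{y\in\mathbb Z^d:\,|x-y|^\epsilon\ge R}\mathbb E\,[Q_\omega(x,y)]
\le D\,\e^{-\mu R},\qquad x\in\mathbb Z^d,\ R>0 .
\end{equation}
\end{condition}

\point{(iii)} Let $a(\varphi)$, $\varphi\in\hh$, be the annihilation operators
of the CAR $C^*$-algebra over $\hh$. By a \emph{field} we mean an element
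$b=a(\varphi)^*+a(\psi)$ with $\varphi,\psi\in\hh$. Its evolution to time
$z\in\mathbb C$ is the field
\[
\tau_z(b)\doteq a(\e^{izH_\omega}\varphi)^*+a(\e^{i\bar zH_\omega}\psi).
\]
Thus $\tau_z\tau_w=\tau_{z+w}$ and $\tau_z(b)^*=\tau_{\bar z}(b^*)$. Set
$\mathrm B(\varphi)\doteq a(\varphi)^*+a(\varphi)$ and
\[
\mathcal E\doteq\{a(\varphi)^*,\ a(\varphi),\ \mathrm B(\varphi)\ :\
\|\varphi\|\le1\}.
\]
The set $\mathcal E$ is closed under adjoints. Its elements have norm at most
$1$, as the CAR give
$\mathrm B(\varphi)^2=a(\varphi)^*a(\varphi)+a(\varphi)a(\varphi)^*
=\|\varphi\|^2\mathbf 1$.

\point{(iv)} Let $\rho$ be the gauge-invariant quasi-free state with
$\rho(a(\varphi)^*a(\psi))=\langle\psi,K_\omega(0)\varphi\rangle$. The
dependence of $\rho$ and $\tau$ on $\omega$ is left implicit. For fields
$b=a(\varphi)^*+a(\psi)$ and $b'=a(\varphi')^*+a(\psi')$, the CAR yield
\begin{equation}\label{two}
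\rho\big(\tau_z(b)\tau_w(b')\big)=\langle\psi',K_\omega(z-w)\varphi\rangle
+\langle\psi,K_\omega(w-z-i\beta)\varphi'\rangle,\qquad z,w\in\mathbb C.
\end{equation}
If $0\le\im(w-z)\le\beta$, both arguments of $K_\omega$ lie in $\Sb$. By the
definition of a quasi-free state \cite[Definition 3.1]{Araki}, any fields
$b_1,\dots,b_{2N}$ obey Wick's rule
\begin{equation}\label{wick}
\rho(b_1\cdots b_{2N})=\Pf\,[\rho(b_kb_l)]_{k<l}.
\end{equation}
Here $[M_{kl}]_{k<l}$ is the skew-symmetric matrix with the indicated entries
above the diagonal. Empty products, determinants and Pfaffians equal $1$.

\point{(v)} For fields $b,b'$ and $z,w\in\Sb$, the time-ordered two-point
function is
\begin{equation}\label{order}
T_\omega\big((b,z),(b',w)\big)\doteq
\begin{cases}
\phantom{-}\rho\big(\tau_z(b)\tau_w(b')\big)&\text{if }\im z\le\im w,\\
-\rho\big(\tau_w(b')\tau_z(b)\big)&\text{if }\im z>\im w.
\end{cases}
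\end{equation}
The determinants of \cite{ABP} are built from
$G_\omega((\varphi,z),(\psi,w))\doteq
T_\omega((a(\varphi)^*,z),(a(\psi),w))$.

\begin{theorem}\label{main}
Let $\omega\in\Omega$, $N\in\mathbb N$, $z_1,\dots,z_{2N}\in\Sb$, and let
$\varphi_1,\dots,\varphi_{2N}\in\hh$ have norm at most $1$. The $N\times N$
matrix $G_{kl}\doteq G_\omega((\varphi_k,z_k),(\varphi_{N+l},z_{N+l}))$
satisfies
\[
|\det G|\le\min\Big\{\min_{k}\sum_{l=1}^N|G_{kl}|,\
\min_{l}\sum_{k=1}^N|G_{kl}|\Big\}.
\]
\end{theorem}

\begin{proof}
As in \cite{ABP}, use the Laplace expansion in any one row or column. Up to
sign, each cofactor is a determinant of the same kind, of size $N-1$. Its
modulus is at most $1$ by Lemma \ref{universal} below.
\end{proof}

\begin{corollary}\label{decay}
Assume Condition \ref{loc}. Let $\mathcal X_1=\{x_1,\dots,x_N\}$ and
$\mathcal X_2=\{x_{N+1},\dots,x_{2N}\}$ be different $N$-element subsets of
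$\mathbb Z^d$, and let $z_1,\dots,z_{2N}\in\Sb$. Then
\[
\mathbb E\Big[\max_{\sigma_1,\dots,\sigma_{2N}}\Big|\det\big[
G_\omega\big((P_\omega\mathfrak e_{x_k,\sigma_k},z_k),
(P_\omega\mathfrak e_{x_{N+l},\sigma_{N+l}},z_{N+l})\big)\big]_{k,l=1}^N
\Big|\Big]\le D\,\e^{-\mu\mathfrak d_\epsilon(\mathcal X_1,\mathcal X_2)}.
\]
This also holds for $\mathcal X_1=\mathcal X_2$ if $D\ge1$, or if
\eqref{eq:loc} is valid at $R=0$.
\end{corollary}

\begin{proof}
By \eqref{two} and \eqref{order}, the $(k,l)$ entry has modulus at most
$Q_\omega(x_k,x_{N+l})$. Let
$R=\mathfrak d_\epsilon(\mathcal X_1,\mathcal X_2)$. One of the two sets
contains a point $x$ such that $|x-y|^\epsilon\ge R$ for all $y$ in the other.
Theorem \ref{main}, applied to the row or column of $x$, bounds the modulus of
the determinant by $\sum_{y:|x-y|^\epsilon\ge R}Q_\omega(x,y)$, whatever the
spins and times. Now take expectations and use \eqref{eq:loc}. If $R=0$ and
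$D\ge1$, use Lemma \ref{universal} instead.
\end{proof}

The proviso for $\mathcal X_1=\mathcal X_2$ is not spelled out in \cite{ABP},
but it cannot be dropped. For $H_\omega=0$ and $I=\mathbb R$, Condition
\ref{loc} holds with every $D>0$, while the left-hand side above is $1/2$ when
$N=1$ and $x_1=x_2$.

\subsection{Universal Bounds from a Single Reflection}

Fix $\omega\in\Omega$. We need the stationarity and the KMS property of
$\rho$, for products of fields only. Both are standard, and can be read off
from the formulas above.

\begin{lemma}\label{kms}
For all fields $b_1,\dots,b_{2N}$ and all $z\in\mathbb C$,
\[
\rho\big(\tau_z(b_1)\cdots\tau_z(b_{2N})\big)=\rho(b_1\cdots b_{2N})
=\rho\big(b_2\cdots b_{2N}\,\tau_{i\beta}(b_1)\big).
\]
\end{lemma}

\begin{proof}
For $N=1$, both equalities follow from \eqref{two}. The first one then holds
for all $N$ by \eqref{wick}. For the second, expand the Pfaffian of the middle
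term along its first row, and that of the last term along its last column.
Since $\rho(b_k\tau_{i\beta}(b_1))=\rho(b_1b_k)$, both expansions equal
$\sum_{k=2}^{2N}(-1)^k\rho(b_1b_k)\,\rho(b_2\cdots\widehat{b_k}\cdots b_{2N})$,
where the hat marks an omitted factor.
\end{proof}

An \emph{ordered product of length $2N$} is a product
$\tau_{z_1}(b_1)\cdots\tau_{z_{2N}}(b_{2N})$ with $b_j\in\mathcal E$,
$z_j\in\mathbb C$ and
\[
\im z_1\le\cdots\le\im z_{2N}\le\im z_1+\beta .
\]
The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Every ordered product $A$ satisfies $|\rho(A)|\le1$.
\end{lemma}

\begin{proof}
Let $C_N$ be the supremum of $|\rho(A)|$ over all ordered products of length
$2N$. Then $C_0=1$. Moreover $C_N<\infty$, because by \eqref{two} every entry
of the Pfaffian \eqref{wick} for $\rho(A)$ has modulus at most $2$.

Let $N\ge1$ and $A=\tau_{z_1}(b_1)\cdots\tau_{z_{2N}}(b_{2N})$ be ordered.
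Extend the data to all $j\in\mathbb Z$ by
\[
b_{j+2N}\doteq b_j,\qquad z_{j+2N}\doteq z_j+i\beta .
\]
By Lemma \ref{kms}, the product of any $2N$ consecutive factors
$\tau_{z_j}(b_j)$ has expectation $\rho(A)$. The sequence $s_j\doteq\im z_j$
is nondecreasing, so Lemma \ref{halving} provides an index $m$ with
\[
s_m-\beta/2\le s_{m-N+1}\le\cdots\le s_{m+N}\le s_m+\beta/2 .
\]
By Lemma \ref{kms} again, we may subtract $z_m$ from all the times and assume
that $z_m=0$. Then $\rho(A)=\rho(Xb_mY)$, where
\[
X\doteq\tau_{z_{m-N+1}}(b_{m-N+1})\cdots\tau_{z_{m-1}}(b_{m-1}),\qquad
Y\doteq\tau_{z_{m+1}}(b_{m+1})\cdots\tau_{z_{m+N}}(b_{m+N}).
\]
The $N-1$ factors of $X$ have imaginary times in $[-\beta/2,0]$, and the $N$
factors of $Y$ have imaginary times in $[0,\beta/2]$. Taking adjoints reverses
the order of the factors and the signs of their imaginary times. Hence $XX^*$
and $Y^*Y$ are ordered products, of lengths $2N-2$ and $2N$. The
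Cauchy--Schwarz inequality for the state $\rho$ and $b_m^*b_m\le\mathbf 1$ give
\[
|\rho(A)|^2\le\rho(XX^*)\,\rho(Y^*b_m^*b_mY)\le\rho(XX^*)\,\rho(Y^*Y)
\le C_{N-1}C_N .
\]
Thus $C_N^2\le C_{N-1}C_N$. As $C_N$ is finite,
$C_N\le C_{N-1}\le\cdots\le C_0=1$.
\end{proof}

\begin{lemma}\label{universal}
For all $b_1,\dots,b_{2N}\in\mathcal E$ and $z_1,\dots,z_{2N}\in\Sb$, the
matrix
\[
M\doteq\big[T_\omega\big((b_k,z_k),(b_l,z_l)\big)\big]_{k<l}
\]
satisfies $|\Pf M|\le1$. In particular, $|\det G|\le1$ for every matrix $G$ as
in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Sort the indices by increasing $\im z_k$, keeping tied indices in their
original order. By \eqref{order} and skew-symmetry,
$M_{kl}=\rho(\tau_{z_k}(b_k)\tau_{z_l}(b_l))$ whenever $k$ precedes $l$ in the
sorted list. Permuting rows and columns simultaneously changes a Pfaffian at
most by a sign. So, by \eqref{wick}, $\Pf M=\pm\rho(A)$ for an ordered product
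$A$, and Lemma \ref{key} applies.

For the last assertion, take $b_k=a(\varphi_k)^*$ and
$b_{N+k}=a(\varphi_{N+k})$ for $1\le k\le N$. By \eqref{two},
\[
M=\begin{pmatrix}0&G\\-G^{\mathrm t}&0\end{pmatrix},
\qquad\text{so that}\qquad(\Pf M)^2=\det M=(\det G)^2 .\qedhere
\]
\end{proof}

\section{Pfaffian Correlations}

Lemma \ref{universal} already covers the fields $\mathrm B(\varphi)$, so only
some notation has to be added.

\point{(i)} The splitting width of a finite set $\mathcal X\subset\mathbb Z^d$
with at least two points is
\[
\ell_\epsilon(\mathcal X)\doteq\max_{x\in\mathcal X}
\min_{y\in\mathcal X\setminus\{x\}}|x-y|^\epsilon>0 .
\]

\point{(ii)} For $\varphi,\psi\in\hh$ and $z,w\in\Sb$, put
$\mathcal G_\omega((\varphi,z),(\psi,w))\doteq
T_\omega((\mathrm B(\varphi),z),(\mathrm B(\psi),w))$.

\begin{theorem}\label{pfaffian}
Assume Condition \ref{loc}. Let
$\mathcal X=\{x_1,\dots,x_{2N}\}\subset\mathbb Z^d$ have $2N$ elements, and let
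$z_1,\dots,z_{2N}\in\Sb$. With
$\varphi_k\doteq i^{p_k}P_\omega\mathfrak e_{x_k,\sigma_k}$,
\[
\mathbb E\Bigg[\max_{\substack{p_1,\dots,p_{2N}\in\{0,1\}\\
\sigma_1,\dots,\sigma_{2N}\in\mathrm S}}
\Big|\Pf\big[\mathcal G_\omega\big((\varphi_k,z_k),(\varphi_l,z_l)\big)
\big]_{k<l}\Big|\Bigg]\le2D\,\e^{-\mu\ell_\epsilon(\mathcal X)} .
\]
\end{theorem}

\begin{proof}
Call the matrix $M$, and choose $m$ such that
$|x_m-x_n|^\epsilon\ge\ell_\epsilon(\mathcal X)$ for all $n\ne m$. The
expansion along row $m$ is $\Pf M=\sum_{n\ne m}\pm M_{mn}\Pf M^{(m,n)}$, where
$M^{(m,n)}$ is $M$ without the rows and columns $m$ and $n$. Lemma
\ref{universal} gives $|\Pf M^{(m,n)}|\le1$. Therefore, by \eqref{two} and
\eqref{order},
\begin{equation}\label{row}
|\Pf M|\le\sum_{n\ne m}|M_{mn}|\le2\sum_{n\ne m}Q_\omega(x_m,x_n).
\end{equation}
The right-hand side does not depend on the phases, spins or times. Its
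expectation is bounded by \eqref{eq:loc} with $R=\ell_\epsilon(\mathcal X)$.
\end{proof}

We add an observation on equal imaginary times. Our notation breaks such ties
by the order of the indices, as does the proof of \cite[Theorem 3.1]{ABP}. One
could instead insert the full array
$\mathcal G_{kl}\doteq\mathcal G_\omega((\varphi_k,z_k),(\varphi_l,z_l))$,
which need not be skew-symmetric at ties, into the sum over permutations
defining the Pfaffian. The theorem holds under this reading too. Indeed, that
sum equals $\Pf\frac12(\mathcal G-\mathcal G^{\mathrm t})$. This is the mean
of the Pfaffians obtained by breaking ties with a uniformly random ordering of
the indices, because disjoint pairs of indices are then ordered independently.
After relabeling, each of these Pfaffians is bounded by the right-hand side of
\eqref{row}.

\section{Appendix: Halving Points on a Circle}

The choice of the diameter is a discrete form of the familiar halving-line
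argument.

\begin{lemma}\label{halving}
Let $N\in\mathbb N$ and let $(s_j)_{j\in\mathbb Z}$ be a nondecreasing real
sequence with $s_{j+2N}=s_j+\beta$. Then there is $m\in\mathbb Z$ such that
$s_{m+N}\le s_m+\beta/2$ and $s_{m-N+1}\ge s_m-\beta/2$.
\end{lemma}

\begin{proof}
The numbers $\delta_j\doteq s_{j+N}-s_j-\beta/2$ satisfy
$\delta_{j+N}=-\delta_j$. So $\delta_j\le0\le\delta_{j+N}$ for some $j$, and
between $j$ and $j+N$ we find $m$ with $\delta_m\le0\le\delta_{m+1}$. The
inequality $\delta_m\le0$ is the first claim, and $\delta_{m+1}\ge0$ gives
\[
s_{m-N+1}=s_{m+1+N}-\beta\ge s_{m+1}-\beta/2\ge s_m-\beta/2 .\qedhere
\]
\end{proof}

\end{document}
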